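\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Condition}[Theorem]{Condition}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\Old}{\mathsf O}
\newcommand{\Young}{\mathsf Y}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\vol}{\operatorname{vol}}

\title{Percolation on preferential attachment models\\ with arbitrary out-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
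We consider preferential attachment models in which vertices arrive with i.i.d.\ numbers of edges, distributed as $M$, and attach proportionally to degree plus $\delta$. For every law of $M$ on $\{1,2,\dots\}$ other than $M\equiv1$, and every admissible $\delta$, we prove that bond percolation has a giant component precisely above
\[
p_c=\frac{\max\{\delta,0\}}{2\Big(\E[M(M+\delta)]+\sqrt{\E[M(M-1)]\,\E[(M+\delta)(M+1+\delta)]}\Big)},
\]
and that the giant is unique. No moment of $M$ is assumed finite. The threshold was known for constant $M\ge2$. We also prove that the graphs have a local limit if and only if $\E[M]<\infty$, and that the convergence is then almost sure. Finally, the phase transition is of infinite order if and only if the limiting degree has finite moments of all orders below two. For power laws outside this range we compute the critical exponent, which is not a function of the degree exponent alone. In the finite-mean case, the local limit, the threshold and the criterion for infinite order extend to random fitness and to dependent out-degrees.
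\end{abstract}

\section{Introduction}\label{sec:intro}

The vertices of a growing network rarely arrive with the same number of links. To account for this, Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH} studied preferential attachment with i.i.d.\ out-degrees. We address two basic questions about such models: what the graph looks like around a typical vertex, and how many edges can fail before the giant component disappears.

\paragraph{Local limits}
For fixed out-degree and $\delta\ge0$, Berger, Borgs, Chayes and Saberi \cite{BBCS} identified the local limit as the P\'olya point tree. Garavaglia, Hazra, van der Hofstad and Ray \cite{GHHR} extended this to negative $\delta$ and to i.i.d.\ out-degrees with $\E[M^s]<\infty$ for some $s>1$, with convergence in probability; see also Ray's thesis \cite[Section~4.2]{Ray}. The thesis asks for the exact condition on $M$, and for a version in which both out-degree and fitness are random. Lo \cite{Lo} treats random fitness for trees. Banerjee, Deka and Olvera-Cravioto \cite{BDO} need only a finite mean for collapsed branching processes, but their limit describes in-components rather than undirected neighbourhoods.

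\paragraph{Percolation}
Hazra, van der Hofstad and Ray \cite{HHR}, \cite[Section~6.4]{Ray} found the percolation threshold for fixed out-degree $m\ge2$, using the locality theorem of Alimohammadi, Borgs and Saberi \cite{ABS}. Random out-degrees are left open in the Discussion of \cite{Ray}, which names two obstacles: a Kesten--Stigum condition for the limiting tree, and large-set expansion. It is also conjectured there that the transition has infinite order for every admissible $\delta$. Infinite order was proved for fixed out-degree with $\delta=0$ or uniform attachment (see Riordan \cite{Rio} and \cite{ABS}), and by Eckhoff, M\"orters and Ortgiese \cite{EMO} for the model of \cite{DM} in its finite-variance regime.

In this paper we find the exact condition for the local limit, solve the percolation problem for all out-degree laws, and determine when the transition has infinite order.

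\paragraph{Model definition}
Start with a finite multigraph on $\{1,2\}$ and with weights $a_1,a_2>0$. Vertex $v\ge3$ has an \emph{out-degree} $m_v\in\N=\{1,2,\dots\}$ and an \emph{initial weight} $a_v>0$; its fitness is $a_v-m_v$. Put $m_1=m_2=0$, and write $x_{[n]}=x_1+\dots+x_n$ for any sequence. The \emph{weight} of $u$ is $a_u$ plus the number of out-edges that have attached to $u$ so far. The vertices $v=3,4,\dots$ send their out-edges one by one. With the labels of \cite{Ray}, the $j$-th edge of $v$ is attached as follows.
\begin{itemize}
\item[(D)] It chooses $u<v$ proportionally to the current weight of $u$.
\item[(A)] As in (D), but $v$ itself competes with weight $\ell+ja_v/m_v$, where $\ell$ is its current number of self-loops.
\item[(B)] As in (A), with $\ell+(j-1)a_v/m_v$ instead.
\item[(E)] It chooses $u<v$ proportionally to the weight of $u$ just before $v$ arrived.
\item[(F)] As in (E), but without replacement. A vertex with $m_v\ge v$ follows rule (E).
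\end{itemize}
We write $G_n$ for the resulting undirected multigraph on $[n]$. The \emph{i.i.d.\ setting} is that of \cite{Ray}: the $m_v$ are independent copies of $M$, and $a_v=m_v+\delta$ for a constant $\delta>-\min\operatorname{supp}M$. Most of our results need only the following.

\begin{Condition}[Regularity of out-degrees and weights]\label{cond}
The empirical law of $(m_v,a_v)_{3\le v\le n}$ converges weakly to the law of a pair $(M,A)\in\N\times(0,\infty)$, and
\[
m_{[n]}/n\to\mu:=\E[M]<\infty,\qquad a_{[n]}/n\to\alpha:=\E[A]<\infty .
\]
\end{Condition}

The condition holds almost surely for i.i.d., or stationary ergodic, pairs with finite means. We always condition on the sequence $(m_v,a_v)$. Under Condition~\ref{cond} we put
\[
\delta=\alpha-\mu,\qquad \chi=\alpha/(\alpha+\mu).
\]
This agrees with the i.i.d.\ setting, where $A=M+\delta$.

\paragraph{Random P\'olya point tree (RPPT)}
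Given $(M,A)$, let $\Gamma$ have the ${\rm Gamma}(A,1)$ law. Let $U$ be an independent uniform variable on $[0,1]$, and let $\nu$ be the law of $(U,M,\Gamma)$. Each node of the RPPT has a \emph{type} $z=(x,m,\gamma)$, made up of its age, out-degree and strength. Each node other than the root also has a label, $\Old$ if it is older than its parent and $\Young$ if it is younger. For $z'=(x',m',\gamma')$, put
\begin{equation}\label{eq:kappa}
\kappa(z,z')=\frac{\gamma}{\alpha+\mu}\,x^{\chi-1}(x')^{-\chi}\,\one_{\{x<x'\}} .
\end{equation}
The type of the root has law $\nu$. Nodes reproduce independently, and a node of type $z$ has two independent families of children:
\begin{itemize}
\item $m$ children with label $\Old$, or $m-1$ if its own label is $\Young$, with i.i.d.\ types of law $\kappa(z',z)\nu(dz')$;
\item children with label $\Young$, whose types form a Poisson process of intensity $m'\kappa(z,z')\nu(dz')$.
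\end{itemize}
Thus an $\Old$-child has age distributed as $xU^{1/\chi}$, its pair $(M,A)$ is biased by $A$, and its strength is ${\rm Gamma}(A+1,1)$. For a $\Young$-child, the pair is biased by $M$ and the strength is ${\rm Gamma}(A,1)$. For $A=M+\delta$ this is the tree of \cite{GHHR,Ray}.

\begin{center}\textbf{Organisation of the paper}\end{center}
Section~\ref{sec:results} states the results. Section~\ref{sec:polya} couples the five models and gives the P\'olya urn representation, and Section~\ref{sec:local} proves local convergence. Section~\ref{sec:tree} computes the threshold of the RPPT, and Section~\ref{sec:giant} transfers it to the graphs. Section~\ref{sec:infinite} treats infinite mean, and Section~\ref{sec:order} the order of the transition.

\section{Main results}\label{sec:results}

We mark vertex $v$ of $G_n$ by $v/n$, and a node of the RPPT by its age. Almost sure local convergence means that, almost surely, the empirical law of the marked rooted graphs $(G_n,v)$, $v\in[n]$, converges weakly in the local topology.

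\begin{Theorem}[Exact condition for local convergence]\label{thm:local}
Consider any of the five models.
\begin{itemize}
\item[(a)] Under Condition~\ref{cond}, $G_n$ converges vertex-marked locally to the RPPT, almost surely.
\item[(b)] In the i.i.d.\ setting with $\E[M]=\infty$, no subsequence of $(G_n)$ has a locally finite local weak limit.
\end{itemize}
\end{Theorem}

Give the edges i.i.d.\ uniform variables, and call an edge \emph{open}, or $p$-open, if its variable is at most $p$. Let $\Ccal_i^{(n)}(p)$ be the $i$-th largest open cluster of $G_n$. Let $\zeta(p)$ be the probability that the root of the RPPT lies in an infinite open cluster. When $\prob(M\ge2)>0$, define
\begin{equation}\label{eq:pc}
b=\E[MA],\quad c=\E[A(A+1)],\quad d=\E[M(M-1)],\qquad p_c=\frac{\max\{\delta,0\}}{2(b+\sqrt{cd})},
\end{equation}
where $p_c=0$ if the denominator is infinite.

\begin{Theorem}[Critical percolation threshold]\label{thm:main}
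Consider any of the five models under Condition~\ref{cond}. If $\prob(M\ge2)>0$, then for every $p\in[0,1]$, almost surely,
\[
\frac{|\Ccal_1^{(n)}(p)|}{n}\to\zeta(p)\qquad\text{and}\qquad\frac{|\Ccal_2^{(n)}(p)|}{n}\to0 .
\]
Moreover, $\zeta$ is continuous on $[0,1]$, and $\zeta(p)>0$ if and only if $p>p_c$. If instead $M\equiv1$, then $|\Ccal_1^{(n)}(p)|/n\to0$ almost surely for every $p<1$.
\end{Theorem}

For infinite mean there is no local limit to work with. Nevertheless the value $p_c=0$ given by \eqref{eq:pc} is correct, and the giant is as large as it can be:

\begin{Theorem}[The giant for infinite mean]\label{thm:infinite}
Consider model (A), (B), (D) or (E) in the i.i.d.\ setting with $\E[M]=\infty$. Fix $p\in(0,1]$, and let $I_n$ be the number of vertices of $G_n$ incident to an open edge. Then, almost surely,
\[
|\Ccal_1^{(n)}(p)|=I_n+o(n)\ge pn-o(n)\qquad\text{and}\qquad|\Ccal_2^{(n)}(p)|=o(n).
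\]
\end{Theorem}

Let $D$ be the degree of the root of the RPPT. It equals $M$ plus a Poisson variable with parameter $\Gamma(U^{\chi-1}-1)$. Hence, with $X=M+A$ and $s\ge1$,
\begin{equation}\label{eq:moments}
\E[D^s]<\infty\quad\Longleftrightarrow\quad \E[X^s]<\infty\ \text{ and }\ s<2+\delta/\mu .
\end{equation}
In particular, $p_c>0$ if and only if $\E[D^2]<\infty$. We say that the transition has \emph{infinite order} if $\zeta(p_c+\vep)=O(\vep^k)$ as $\vep\downarrow0$, for every $k$.

\begin{Theorem}[Order of the phase transition]\label{thm:order}
Assume Condition~\ref{cond} and $\prob(M\ge2)>0$.
\begin{itemize}
\item[(a)] The transition has infinite order if and only if $\E[D^s]<\infty$ for all $s<2$.
\item[(b)] If $\E[D^2]<\infty$, then
\[
\limsup_{\vep\downarrow0}\sqrt\vep\,\log\zeta(p_c+\vep)\le-K_*,\qquad K_*=\frac{\pi(\alpha+\mu)}{2\sqrt\delta\,(cd)^{1/4}} .
\]
The limit exists and equals $-K_*$ if and only if
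\begin{equation}\label{eq:logcond}
\E[X^2\one_{\{X>x\}}]=o\big((\log x)^{-2}\big)\qquad\text{as }x\to\infty .
\end{equation}
\item[(c)] Let $A=M+\delta$ and $\log\prob(M>x)/\log x\to1-\tau_M$, with $\tau_M\in(2,\infty]$. If $\tau:=\min\{\tau_M,3+\delta/\mu\}<3$, then $\zeta(p)=p^{\beta+o(1)}$ as $p\downarrow0$, where
\[
\beta=\frac{\tau-1}{1-(\tau-2)\min\{\tau_M-2,1\}} .
\]
\end{itemize}
\end{Theorem}

\paragraph{Observations}
\begin{enumerate}
\item For $M\equiv m\ge2$ and constant $\delta$, \eqref{eq:pc} is the threshold of \cite{HHR,Ray}. Even in that case, Theorem~\ref{thm:main} adds almost sure convergence and models (E) and (F).
\item The threshold is discontinuous at trees. If $A=M+\delta$ and $M\in\{1,2\}$, then $p_c\to\max\{\delta,0\}/(2+2\delta)<1/2$ as $\prob(M=2)\downarrow0$, while the threshold for $M\equiv1$ is $1$. In particular, the formula for the P\'olya point tree in \cite[Section~5.2]{Ray} requires $m\ge2$.
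\item For fixed $m\ge2$, the infinite-order conjecture of \cite{Ray}, in the above sense, holds exactly for $\delta\ge0$. For random out-degrees it can fail at every $\delta$.
\item The number $\tau$ is the degree exponent found in \cite{DEHH}. For $\tau_M=\tau$ we get $\beta=1/(3-\tau)$, as for the configuration model. For $\tau_M\ge3$ we get $\beta=(\tau-1)/(3-\tau)$, which M\"orters and Sch\"atze \cite{MS} found for an inhomogeneous random graph of preferential attachment type; see \cite{MS} for a comparison of these two cases. At fixed $\tau$, every value in between occurs.
\end{enumerate}

\paragraph{Idea of the proofs}
All five models can be coupled so that they differ in $o(n)$ edges, so it suffices to study model (D), whose edges are conditionally independent. The survival probabilities of the RPPT solve an autonomous differential equation in the plane, and the ratio of its coordinates satisfies a Riccati inequality. This replaces the spine decomposition of \cite{HHR}, so no Kesten--Stigum condition arises. For expansion, the first out-edges form a forest, which has few small cuts, and the second out-edges cross all of them. For infinite mean, the edges outnumber the vertices so heavily that we can take a union bound over all vertex sets.

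Several tools are borrowed. Conditional independence and the coupling of model variants go back to \cite{BBCS}; see also \cite{Sen}, and \cite{AGS} for the continuous-time embedding. Our sprinkling argument is that of \cite{AKS,ABS}, and the continuity argument adapts \cite{BK}. Differential equations were used for percolation on growing networks in the physics literature \cite{DMS}, and comparison with oscillating solutions of a linearised equation is familiar from killed branching random walks \cite{BG}. A $\log^{-2}$ borderline similar to \eqref{eq:logcond} appears for Fisher--KPP fronts \cite{BH}.

\section{Coupling and P\'olya urn representation}\label{sec:polya}

Assume Condition~\ref{cond}. Number the out-edges in order of creation. Edge $k$ is sent by its \emph{tail} $v(k)$ to its \emph{head} $h_k$. In model (D), the law of $h_k$ given the past is
\begin{equation}\label{eq:Pk}
P_k(u)=\frac{a_u\one_{\{u<v(k)\}}+\#\{l<k:h_l=u\}}{W_k},\qquad W_k=a_{[v(k)-1]}+k-1 .
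\end{equation}
Condition~\ref{cond} gives $m_v+a_v=o(v)$, $k\sim\mu v(k)$ and $W_k\sim k/(1-\chi)$.

\begin{Proposition}[All models differ in few edges]\label{prop:coupling}
Each model can be coupled with model (D) so that, almost surely, the number $\Delta_k$ of edges $l\le k$ with different heads in the two models is $o(k)$.
\end{Proposition}

\begin{proof}
In the given model, let $\vep_k$ be the total variation distance between the conditional law of $h_k$ and the law $P_k$ computed from the earlier heads of that model. We first show that
\begin{equation}\label{eq:cesaro}
\vep_1+\dots+\vep_k=o(k)\qquad\text{almost surely.}
\end{equation}
In models (A), (B) and (E), the attachment weights differ from the numerators in \eqref{eq:Pk} by at most $m_{v(k)}+a_{v(k)}=o(W_k)$ in total. So $\vep_k\to0$.

In model (F), let $\varrho_v$ be the largest fraction of the total weight carried by one vertex just before $v$ arrives. All but finitely many $v$ sample without replacement. Such a $v$ chooses a given vertex with probability at most $m_v\varrho_v$. Indeed, if $m_v\varrho_v<1$, it avoids that vertex with probability at least
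\[
\prod_{j=0}^{m_v-1}\Big(1-\frac{\varrho_v}{1-j\varrho_v}\Big)=1-m_v\varrho_v .
\]
By Azuma's inequality, a union bound and Borel--Cantelli, almost surely all weights in $G_n$ are at most $\sum_{3\le v\le n}m_v\varrho_v+o(n)$. So $\bar\varrho=\limsup\varrho_v$ satisfies $(\alpha+\mu)\bar\varrho\le\mu\bar\varrho$, and $\bar\varrho=0$. If edge $k$ is the $j$-th edge of $v$, then $\vep_k\le j\varrho_v+o(1)$. The edges with $j>K$ have density $\E[(M-K)_+]/\mu$, which vanishes as $K\to\infty$. This proves \eqref{eq:cesaro}.

Now couple the heads of the two models maximally at each step. Their two laws \eqref{eq:Pk} are at distance at most $\Delta_{k-1}/W_k$. The strong law for bounded martingale differences gives
\[
\Delta_k\le\sum_{l\le k}\big(\vep_l+\Delta_{l-1}/W_l\big)+o(k).
\]
Thus $L=\limsup\Delta_k/k\le1$ satisfies $L\le(1-\chi)L$, so $L=0$.
\end{proof}

\begin{Proposition}[P\'olya urn representation]\label{prop:polya}
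Model (D) can be constructed together with a $\sigma$-field $\Wcal$ and $\Wcal$-measurable variables $\Gamma_u>0$ such that the heads are independent given $\Wcal$. Let $q(v,u)$ be the conditional probability that a given edge of $v$ has head $u$, and let $z_u=(u/n,m_u,\Gamma_u)$. Almost surely:
\begin{itemize}
\item[(i)] for every $\eta>0$, uniformly in $\eta n\le u<v\le n$, we have $q(v,u)=(1+o(1))\kappa(z_u,z_v)/n$;
\item[(ii)] the empirical law $\nu_n$ of $(z_u)_{u\le n}$ satisfies $\nu_n\to\nu$, $m\,\nu_n(dz)\to m\,\nu(dz)$ and $\gamma\,\nu_n(dz)\to\gamma\,\nu(dz)$ weakly.
\end{itemize}
\end{Proposition}

\begin{proof}
From a starting time $T_u$ on, let vertex $u$ ring at a rate equal to its current weight. The $k$-th ring overall designates $h_k$ and raises its weight by one. Here $T_1=T_2=0$, and $T_v$ is the time of ring number $m_{[v]}$. This generates model (D), and the times between rings are independent exponentials with rates $W_k$.

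A pure birth process with rates $a,a+1,\dots$ is a Poisson process with random intensity $\Gamma\e^t\,dt$, where $\Gamma\sim{\rm Gamma}(a,1)$. Indeed, given a history of the latter with $i$ points in $[0,t]$, the variable $\Gamma$ has a Gamma law with shape $a+i$ and rate $\e^t$, so the jump rate is $a+i$. We may therefore take independent $\Gamma_u\sim{\rm Gamma}(a_u,1)$ and let $u$ ring with intensity $w_u\e^t$ for $t>T_u$, where $w_u=\Gamma_u\e^{-T_u}$.

Given $(\Gamma_u)$ and the past, the time and the owner of the next ring are independent, and their laws do not depend on the earlier owners. Let $\Wcal$ be generated by $(\Gamma_u)$ and all ring times. Then the heads are independent given $\Wcal$, and $q(v,u)=w_u/w_{[v-1]}$.

Since $\sum_kW_k^{-2}<\infty$, the sequence $T_v-\sum_{k\le m_{[v]}}1/W_k$ converges almost surely. Hence
\[
T_v-T_u=(1-\chi)\log(v/u)+o(1)\qquad\text{uniformly in }\eta n\le u<v\le n .
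\]
So $\e^{-T_u}$ is non-increasing and regularly varying with index $\chi-1>-1$. Also $\Gamma_{[n]}\sim\alpha n$ almost surely, because these sums are a Gamma process observed at the times $a_{[n]}$. Summation by parts and Karamata's theorem give
\[
w_{[v-1]}\sim\alpha\sum_{u<v}\e^{-T_u}\sim\frac\alpha\chi\,v\,\e^{-T_v}=(\alpha+\mu)\,v\,\e^{-T_v},
\]
which proves (i).

Condition~\ref{cond} and the strong law for bounded independent variables give $\nu_n\to\nu$. The means of $m$ and $\gamma$ converge as well. So these coordinates are uniformly integrable, which proves (ii).
\end{proof}

\section{Local convergence to the random P\'olya point tree}\label{sec:local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first prove (a) for model (D), conditionally on a realisation of $\Wcal$ satisfying (i) and (ii).

\smallskip\noindent\textbf{First moment.}
Explore $G_n$ breadth-first from a uniform vertex, whose type converges in law to $\nu$. To explore $u$ means to reveal the heads of its unrevealed out-edges, and all unrevealed edges with head $u$. Consider histories of a fixed number of steps, one for each $n$, in which the discovered vertices form a fixed tree and their types converge, with distinct limiting ages in $(0,1)$. Given the history, the unrevealed edges are independent. Each is conditioned to avoid the explored vertices, which by (i) has probability $1-O(1/n)$.

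Let the next vertex $u$ have limiting type $z$. By (i) and (ii), the type of the head of an unrevealed out-edge of $u$ has a law that converges to $\kappa(z',z)\nu(dz')$ on $\{x'\ge\eta\}$, for every $\eta>0$. The limit has total mass one, so the whole law converges weakly. Each unrevealed edge with tail in $(u,n]$ hits $u$ with probability $O(1/n)$. By (i) and (ii), the mean measure of the types of the tails of the hitting edges converges weakly to the finite measure $m'\kappa(z,z')\nu(dz')$. So these types converge to a Poisson process with that intensity.

The limiting ages have no atoms. Therefore, with probability tending to one, the new vertices are distinct and were not discovered before. By induction, any fixed number of exploration steps converges in law to the same number of steps in the RPPT. As the RPPT is locally finite, every marked ball around the root converges in law.

\smallskip\noindent\textbf{Concentration.}
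Let $B_r^-(v)$ be the $r$-ball around $v$ without the edges whose ends are both at distance $r$ from $v$. Fix a finite rooted graph $H$ and a bounded continuous function $\phi$ of marked copies of $H$. Put
\[
Y_n=\sum_{v\le n}\one_{\{B_r^-(v)\simeq H\}}\phi(B_r^-(v)).
\]
Adding or deleting an edge can change the term of $v$ only if $v$ is joined to an end of that edge by a path of length less than $r$, on which all degrees are at most the maximal degree of $H$. The number of such $v$ is bounded in terms of $H$ and $r$. So $Y_n$ is a function of $O(n)$ independent heads with bounded differences. By McDiarmid's inequality and Borel--Cantelli, $Y_n-\E[Y_n\mid\Wcal]=o(n)$ almost surely. Countably many triples $(r,H,\phi)$ determine local convergence, so (a) holds for model (D).

\smallskip\noindent\textbf{The other models.}
Use Proposition~\ref{prop:coupling}, and let $S$ be the set of the $o(n)$ ends of edges that differ. The $r$-ball of $v$ is the same in both graphs unless $v$ is within distance $r$ of $S$ in model (D). At most $K|S|$ such vertices $v$ have at most $K$ vertices in their $2r$-ball in model (D). The limiting proportion of vertices with a larger $2r$-ball vanishes as $K\to\infty$. This proves (a).

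\smallskip\noindent\textbf{Infinite mean.}
Now $m_{[n]}/n\to\infty$ almost surely. Fix $K$. When $v$ sends its first edge, the total weight is at least $m_{[v-1]}$, while $v$ and the vertices of degree at most $K$ together carry weight $O(v)$. So a uniform vertex of $G_n$ has a neighbour of degree greater than $K$ with probability tending to one. Since $K$ is arbitrary, (b) follows.
\end{proof}

\section{Percolation threshold of the random P\'olya point tree}\label{sec:tree}

\begin{Proposition}[Threshold of the RPPT]\label{prop:tree}
If $\prob(M\ge2)>0$, then $\zeta$ is continuous, and $\zeta(p)>0$ if and only if $p>p_c$. If $M\equiv1$, then $\zeta(p)=0$ for $p<1$.
\end{Proposition}

We take $p>0$ throughout. The letter $C$ denotes positive constants that do not depend on $p$ and may change from line to line.

\subsection{A differential equation for the survival probabilities}

Say that a node of age $\e^{-(\alpha+\mu)t}$ has \emph{position} $t$. The position of the root is exponential with rate $\alpha+\mu$. Consider a node at $t$ with strength $\gamma$. Each of its $\Old$-children lies at $t+s$, with $s$ exponential of rate $\alpha$. Its $\Young$-children lie at $t-s$, where $s$ runs over a Poisson process on $[0,t]$ with intensity $\gamma\mu\e^{\mu s}\,ds$.

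Call a child \emph{good} if the edge to its parent is open and it has an infinite open line of descent. Let $f(t)$ be the probability that a given $\Old$-child of a node at $t$ is good. The number of good $\Young$-children is Poisson, and we write its mean as $\gamma g(t)$. For $x\in[0,1]$ and $y\ge0$, define
\begin{align*}
\Phi(x,y)&=\E\big[A\big(1-(1-x)^M(1+y)^{-A-1}\big)\big],\\
\Psi(x,y)&=\E\big[M\big(1-(1-x)^{M-1}(1+y)^{-A}\big)\big],\\
\Theta(x,y)&=\E\big[1-(1-x)^M(1+y)^{-A}\big].
\end{align*}
These functions are bounded, continuous and non-decreasing in each variable. By the Laplace transform of the Gamma law, an $\Old$-node, a $\Young$-node and the root at position $t$ have a good child with probabilities $\Phi/\alpha$, $\Psi/\mu$ and $\Theta$, evaluated at $(f(t),g(t))$. Hence
\begin{equation}\label{eq:fixed}
f(t)=p\int_0^\infty\e^{-\alpha s}\,\Phi(f,g)(t+s)\,ds,\qquad
g(t)=p\int_0^t\e^{\mu s}\,\Psi(f,g)(t-s)\,ds,
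\end{equation}
and
\begin{equation}\label{eq:zeta}
\zeta(p)=(\alpha+\mu)\int_0^\infty\e^{-(\alpha+\mu)t}\,\Theta(f,g)(t)\,dt .
\end{equation}
Write \eqref{eq:fixed} as $(f,g)=\Tcal(f,g)$. A \emph{sub-solution} is a measurable pair $(\tilde f,\tilde g)$, with values in $[0,1]\times[0,\infty)$, such that $(\tilde f,\tilde g)\le\Tcal(\tilde f,\tilde g)$.

\begin{Lemma}[Properties of the survival probabilities]\label{lem:fg}
The pair $(f,g)$ dominates every sub-solution. Both functions are non-decreasing and continuously differentiable, and
\begin{equation}\label{eq:ode}
f'=\alpha f-p\,\Phi(f,g),\qquad g'=\mu g+p\,\Psi(f,g),\qquad g(0)=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:f0}
f(0)\le\zeta(p)\le Cf(0)/p,\qquad g(t)\ge p\,\Psi(f(0),0)\,(\e^{\mu t}-1)/\mu .
\end{equation}
\end{Lemma}

\begin{proof}
Replacing infinite lines of descent by lines of length $i$ gives the pair $\Tcal^i(p,\,p(\e^{\mu t}-1))$. By local finiteness these pairs decrease to $(f,g)$. The map $\Tcal$ is monotone, and its values lie below $(p,\,p(\e^{\mu t}-1))$. So every sub-solution lies below every iterate. Also, $\Tcal$ preserves non-decreasing pairs.

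By \eqref{eq:fixed}, $f$ and $g$ are continuous, hence continuously differentiable, and \eqref{eq:ode} holds. Finally,
\begin{equation}\label{eq:lower}
\Phi\ge\alpha\max\Big\{x,\frac y{1+y}\Big\},\qquad \Psi\ge x\,\prob(M\ge2),\qquad x\le\Theta\le\min\{1,\mu x+\alpha y\} .
\end{equation}
In particular $\Theta\le C\Phi$. Now \eqref{eq:f0} follows from \eqref{eq:fixed}, \eqref{eq:zeta} and $f\ge f(0)$.
\end{proof}

\subsection{Sub-criticality}

Let $\prob(M\ge2)>0$ and $p_c>0$, so that $\delta>0$ and $b,c,d\in(0,\infty)$. Since $1-(1-x)^k(1+y)^{-l}\le kx+ly$ for integers $k\ge0$ and reals $l>0$,
\begin{equation}\label{eq:linear}
\Phi(x,y)\le bx+cy,\qquad\Psi(x,y)\le dx+by .
\end{equation}
Suppose that $\zeta(p)>0$. By \eqref{eq:f0} and \eqref{eq:lower}, $f(0)>0$ and $g(t)\to\infty$. So $r=g/f$ starts at $0$ and tends to infinity. With $r_*=\sqrt{d/c}$, equations \eqref{eq:ode} and \eqref{eq:linear} give
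\begin{equation}\label{eq:riccati}
r'=p\,\frac{\Psi+r\Phi}{f}-\delta r\le p(d+2br+cr^2)-\delta r=pc(r-r_*)^2+\delta\,\frac{p-p_c}{p_c}\,r .
\end{equation}
If $p\le p_c$, then $(1/(r_*-r))'\le pc$ as long as $r<r_*$. So $r$ never reaches $r_*$, a contradiction. Thus $\zeta(p)=0$ for $p\le p_c$.

If $M\equiv1$, then $\Psi(x,y)\le\alpha y$, so $g\equiv0$ by Gronwall's lemma. As $\Phi(x,0)=\alpha x$, equation \eqref{eq:fixed} gives $\sup f\le p\sup f$. Hence $\zeta(p)=0$ for $p<1$.

\subsection{Super-criticality}

\begin{Lemma}[A linear sub-solution]\label{lem:sub}
Let $b',c',d'\in(0,\infty)$ and $\eta\in(0,1]$. Suppose that $2p(b'+\sqrt{c'd'})>\delta$, and that $\Phi\ge b'x+c'y$ and $\Psi\ge d'x+b'y$ on $[0,\eta]^2$. Let
\[
\varphi'=\alpha\varphi-p(b'\varphi+c'\psi),\qquad\psi'=\mu\psi+p(d'\varphi+b'\psi),\qquad(\varphi,\psi)(0)=(1,0).
\]
Then $\varphi$ has a first zero $T<\infty$, and $\zeta(p)\ge\eta/\max_{[0,T]}(\varphi\vee\psi)$.
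\end{Lemma}

\begin{proof}
While $\varphi>0$, the ratio $\psi/\varphi$ solves $r'=p(d'+2b'r+c'r^2)-\delta r$ with $r(0)=0$. This quadratic is positive on $[0,\infty)$, so $r$ increases and blows up at a finite time $T$. The pair $(\varphi,\psi)$ never vanishes and is bounded on $[0,T]$. Hence $\varphi>0$ and $\psi\ge0$ on $[0,T)$, and $\varphi(T)=0$. For $t\le T$, therefore,
\[
\varphi(t)=p\int_0^{T-t}\e^{-\alpha s}(b'\varphi+c'\psi)(t+s)\,ds,\qquad
\psi(t)=p\int_0^t\e^{\mu s}(d'\varphi+b'\psi)(t-s)\,ds .
\]
Multiply both functions by $\eta/\max_{[0,T]}(\varphi\vee\psi)$ and set them to zero after $T$. The result is a sub-solution, and Lemma~\ref{lem:fg} gives the claim.
\end{proof}

Let $\prob(M\ge2)>0$ and $p>p_c$. Then $2p(b+\sqrt{cd})>\delta$, whatever the sign of $\delta$ and whether or not $b,c,d$ are finite. Choose finite positive $b'<b$, $c'<c$ and $d'<d$ for which this inequality persists. Restrict the expectations defining $\Phi$ and $\Psi$ to $\{X\le K\}$. The restricted functions are differentiable at the origin, and their gradients increase to $(b,c)$ and $(d,b)$ as $K\to\infty$. So Lemma~\ref{lem:sub} applies for small $\eta$, and $\zeta(p)>0$.

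\subsection{Continuity}

The probability that the cluster of the root reaches generation $i$ is continuous and non-decreasing in $p$, and it decreases to $\zeta(p)$ as $i\to\infty$. So $\zeta$ is right-continuous. It remains to prove left-continuity at $p>p_c$.

Fix $p'\in(p_c,p)$. Apply \eqref{eq:lower} and $f\ge f(0)>0$ at $p'$. They show that, given its age and label, every non-root node has an infinite $p'$-open line of descent with probability at least some constant $\varrho>0$. Let $\mathcal E$ be the event that some node in the $p$-cluster of the root has such a line. Let $\Fcal_i$ record the tree, ages, labels and edge variables up to generation $i$. If the $p$-cluster is infinite, then $\prob(\mathcal E\mid\Fcal_i)\ge\varrho$ for all $i\ge1$. By L\'evy's zero-one law, $\mathcal E$ then occurs almost surely.

On $\mathcal E$, the finitely many variables on the path from the root to that node are almost surely strictly below $p$. So the root survives at some parameter below $p$. Hence $\zeta(p-)=\zeta(p)$, and Proposition~\ref{prop:tree} is proved. \qed

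\section{The giant is local}\label{sec:giant}

\begin{Proposition}[Large-set expansion]\label{prop:expander}
Assume Condition~\ref{cond} and $\prob(M\ge2)>0$. For every $\vep>0$ there is $\sigma>0$ such that, almost surely for all large $n$, every $S\subset[n]$ with $|S|,|S^c|\ge\vep n$ is joined to $S^c$ by at least $\sigma n$ edges of $G_n$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} subject to Proposition~\ref{prop:expander}]
Condition on the graph sequence. Let $V_K(p)$ be the set of vertices in $p$-clusters of size at least $K$. By Theorem~\ref{thm:local}, the mean of $|V_K(p)|/n$ converges to the probability that the cluster of the root of the RPPT has size at least $K$. This probability decreases to $\zeta(p)$ as $K\to\infty$. One edge changes $|V_K(p)|$ by at most $2K$, so by McDiarmid's inequality $|V_K(p)|/n$ has the same limit almost surely. Hence
\begin{equation}\label{eq:upper}
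\limsup_{n\to\infty}\big(|\Ccal_1^{(n)}(p)|+|\Ccal_2^{(n)}(p)|\big)/n\le\zeta(p).
\end{equation}
With Proposition~\ref{prop:tree}, this settles the cases $M\equiv1$ and $p=0$.

Otherwise fix $p'<p$ and $\vep>0$, and reveal the $p'$-open edges. Each edge is then $p$-open with probability at least $p-p'$, independently. Suppose that every $p$-cluster misses more than $3\vep n$ vertices of $V_K(p')$. Then $V_K(p')$ splits into two unions of $p'$-clusters, each of size at least $\vep n$, with no $p$-open path between them.

There are at most $2^{n/K}$ candidate splits. For each, Proposition~\ref{prop:expander} and Menger's theorem give at least $\sigma n$ edge-disjoint paths between the two parts. For large $n$ the graph has at most $2\mu n$ edges, so at least $\sigma n/2$ of these paths have length at most $L=4\mu/\sigma$. The probability of the above event is therefore at most
\[
2^{n/K}\exp\big(-(p-p')^L\sigma n/2\big),
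\]
which is summable for large $K$. Thus $\liminf|\Ccal_1^{(n)}(p)|/n\ge\zeta(p')-3\vep$ almost surely. Let $\vep\downarrow0$ and $p'\uparrow p$. The theorem follows from \eqref{eq:upper} and Proposition~\ref{prop:tree}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expander}]
By Proposition~\ref{prop:coupling}, it suffices to treat model (D). Condition on $\Wcal$ and on the first out-edge of every vertex. These edges form a spanning forest with two trees, containing $1$ and $2$. A set $S$ is determined by $S\cap\{1,2\}$ and the forest edges that it cuts. So for $\sigma<1/2$, at most $4\e^{h(\sigma)n}$ sets cut fewer than $\sigma n$ forest edges, where $h(\sigma)=-\sigma\log\sigma-(1-\sigma)\log(1-\sigma)$.

Fix such a set with $|S|,|S^c|\ge\vep n$. Choose $\gamma_0>0$ with $\prob(\Gamma\le\gamma_0)<\vep/4$. We use Proposition~\ref{prop:polya}, with $n$ large independently of $S$. By (ii), each of $S$ and $S^c$ contains at least $\vep n/5$ vertices $u\in[\vep n/4,(1-\vep/4)n]$ with $\Gamma_u>\gamma_0$. By (i), for such $u$ and every $v\in((1-\vep/4)n,n]$,
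\[
q(v,u)\ge\frac{\gamma_0}{2(\alpha+\mu)n}.
\]
Hence, whichever side $v$ is on, its second out-edge, if it has one, crosses the cut with probability at least $\vep\gamma_0/(10(\alpha+\mu))$.

There are $(\vep\,\prob(M\ge2)/4+o(1))n$ such second edges, and they are independent. By Chernoff's bound there is $\sigma_0>0$, not depending on $S$ or $\sigma$, such that fewer than $\sigma_0n$ of them cross with probability at most $\e^{-\sigma_0n}$. Choose $\sigma\le\sigma_0$ with $h(\sigma)<\sigma_0$. A union bound and Borel--Cantelli complete the proof.
\end{proof}

\section{Out-degrees with infinite mean}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Condition on out-degrees with $m_{[n]}/n\to\infty$, so that $v(k)=o(k)$. We ignore the edges of the initial graph, which do not affect the conclusion. Let $\Fcal_k$ record the first $k$ out-edges and whether they are open. In the graph on $[v(k)]$ formed by these edges, let $\vol_k(S)$ be the total degree of $S$, and let $e_k(S)$ be the number of edges leaving $S$.

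At step $k$ the total weight is at most $2k+O(v(k))$. If $v(k)\notin S$, the weight given to $S$ is at least $\vol_{k-1}(S)-e_{k-1}(S)-|\delta|v(k)$. The term $e_{k-1}(S)$ accounts for the edges from $v(k)$ that model (E) does not yet count. Hence, uniformly in the history and in $S\not\ni v(k)$,
\begin{equation}\label{eq:attach}
\prob(h_k\in S\mid\Fcal_{k-1})\ge\frac{\vol_{k-1}(S)-e_{k-1}(S)}{2k}-o(1).
\end{equation}

\noindent\textbf{One cluster has almost all the volume.}
Fix $\vep\in(0,1/9)$, a large $k$ and $S\subset[v(k)]$. Call $S$ \emph{separated} if none of the first $k$ edges is an open edge leaving $S$. The probability that $S$ is separated and $e_k(S)>\vep k$ is at most $(1-p)^{\vep k}$.

Next consider the event that $S$ is separated, that $e_k(S)\le\vep k$, and that $S$ and $S^c$ both have volume above $6\vep k$ at time $k$. On this event, before each of the last $\lfloor\vep k\rfloor$ steps, both volumes are at least $3\vep k$ and the cut has at most $\vep k$ edges. In any such state, apply \eqref{eq:attach} to the side not containing the tail. It shows that the next edge is open and crosses the cut with probability at least $p\vep/2$. So the event has probability at most $(1-p\vep/2)^{\lfloor\vep k\rfloor}$.

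There are only $2^{v(k)}=\e^{o(k)}$ sets $S$. Thus, almost surely for large $k$, every union $S$ of open clusters at time $k$ satisfies
\[
e_k(S)\le\vep k\qquad\text{and}\qquad\min\{\vol_k(S),\vol_k(S^c)\}\le6\vep k .
\]
If all clusters had volume at most $6\vep k$, some union of them would have volume in $(6\vep k,12\vep k]$, which is impossible. So some cluster has volume at least $2k-6\vep k$. Let $\Kcal_k$ be the cluster of largest volume at time $k$. As $\vep$ is arbitrary, almost surely
\begin{equation}\label{eq:K}
\vol_k(\Kcal_k)=2k-o(k),\qquad e_k(\Kcal_k)=o(k).
\end{equation}
In particular, $\Kcal_{k-1}\subset\Kcal_k$ for all large $k$.

\smallskip\noindent\textbf{Few edges avoid this cluster.}
Call step $k$ \emph{external} if $v(k)\notin\Kcal_{k-1}$. Let $R_n$ count the external steps $k\le m_{[n]}$. The first edge of every vertex is external, so $R_n\to\infty$. By \eqref{eq:attach} and \eqref{eq:K}, $\prob(h_k\in\Kcal_{k-1}\mid\Fcal_{k-1})\to1$ along external steps. By the martingale strong law, $(p+o(1))R_n$ external steps create an open edge into $\Kcal_{k-1}$, and $o(R_n)$ have their head outside $\Kcal_{k-1}$.

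After a late step of the first kind, the tail lies in $\Kcal_l$ for all $l\ge k$. So there are at most $n+O(1)$ such steps, and $R_n=O(n)$. Hence only $o(n)$ edges $k\le m_{[n]}$ have both ends outside $\Kcal_{k-1}$. Every other open edge with $k$ large has both ends in $\Kcal_k\subset\Kcal_{m_{[n]}}$. Thus one cluster contains all but $o(n)$ of the vertices counted by $I_n$. Looking at first out-edges shows that $I_n\ge pn-o(n)$, which completes the proof.
\end{proof}

\section{Order of the phase transition}\label{sec:order}

We use the notation of Section~\ref{sec:tree}, and assume that $\prob(M\ge2)>0$.

\subsection{Finite-variance regime}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b)]
Let $p=p_c+\vep$. Since $p_c>0$, \eqref{eq:f0} shows that $\zeta(p)$ and $f(0)$ are comparable.

\smallskip\noindent\textbf{The upper bound.}
Fix a small $\xi\in(0,r_*/2]$. There is a time interval $J$ on which $r$ passes from $r_*-\xi$ to $r_*+\xi$ and stays between these values. By \eqref{eq:riccati}, as $\vep\downarrow0$,
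\begin{equation}\label{eq:J}
|J|\ge\int_{-\xi}^{\xi}\frac{du}{pcu^2+\delta\vep(r_*+\xi)/p_c}=\frac{\pi+o(1)}{\sqrt{\delta\vep c(r_*+\xi)}} .
\end{equation}
Since $p_c(b+cr_*)=\delta/2$, on $J$ we have
\[
(\log f)'\ge\alpha-p(b+cr)\ge(\alpha+\mu)/2-C(\xi+\vep).
\]
Integrate over $J$, and use $f(0)\le f\le1$ and $cr_*=\sqrt{cd}$. Letting $\vep\downarrow0$ and then $\xi\downarrow0$ gives $\liminf\sqrt\vep\log(1/f(0))\ge K_*$.

\smallskip\noindent\textbf{Sufficiency of \eqref{eq:logcond}.}
Let $\omega(\eta)=\E[X^2\min\{1,\eta X\}]$. By \eqref{eq:logcond},
\[
\omega(\eta)\le\sqrt\eta\,\E[X^2]+\E[X^2\one_{\{X>1/\sqrt\eta\}}]=o\big((\log\eta)^{-2}\big).
\]
Take $x,y\le\eta\le1$, let $(k,l)$ be $(M,A+1)$ or $(M-1,A)$, and put $w=kx+ly\le X(x+y)$. Then
\[
1-(1-x)^k(1+y)^{-l}\ge1-\e^{-(1-y)w}\ge w\big(1-y-\min\{1,w\}\big)\ge w\big(1-3\min\{1,\eta X\}\big).
\]
So on $[0,\eta]^2$, the two sides of each inequality in \eqref{eq:linear} differ by at most $3\omega(\eta)(x+y)$. We may therefore take $(b',c',d')=(1-C\omega(\eta))(b,c,d)$ in Lemma~\ref{lem:sub}.

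Fix $\xi>0$ and let $\eta=\e^{-\xi/\sqrt\vep}$. Then $p':=p(1-C\omega(\eta))=p_c+\vep+o(\vep)$, so the lemma applies. Its linear system has eigenvalues $(\alpha+\mu)/2\pm i\lambda$, where
\[
\lambda^2=(p')^2cd-(\delta/2-p'b)^2\sim\delta\vep\sqrt{cd}.
\]
Both $\varphi$ and $\psi$ equal $\e^{(\alpha+\mu)t/2}$ times a combination of $\cos\lambda t$ and $\lambda^{-1}\sin\lambda t$ with bounded coefficients. Also $\varphi(\pi/\lambda)<0$, so $T<\pi/\lambda$. Hence
\[
\zeta(p)\ge C^{-1}\eta\,\lambda\,\e^{-(\alpha+\mu)\pi/(2\lambda)}=\exp\big(-(K_*+\xi+o(1))/\sqrt\vep\big),
\]
and we let $\xi\downarrow0$.

\smallskip\noindent\textbf{Necessity of \eqref{eq:logcond}.}
There is a constant $C_0$ such that, for $x\in(0,1]$ and $r\in[r_*/2,2r_*]$,
\begin{equation}\label{eq:deficit}
\frac{\Psi(x,rx)+r\Phi(x,rx)}{x}\le d+2br+cr^2-C_0^{-1}\,\E[X^2\one_{\{X>C_0/x\}}].
\end{equation}
To see this, take $C_0$ large and suppose that $X>C_0/x$. If $M\ge X/2$, then $w=(M-1)x+Arx\ge Xx/4\ge2$. The integrand of $\Psi$ is at most $M$, so it falls short of its linear bound $Mw$ by at least $Mw/2\ge X^2x/16$. If $A\ge X/2$, the integrand of $\Phi$ similarly falls short by at least $r_*X^2x/16$. This proves \eqref{eq:deficit}.

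Suppose that $\sqrt\vep\log\zeta(p_c+\vep)\to-K_*$, but that $\E[X^2\one_{\{X>x_i\}}]\ge\varrho/(\log x_i)^2$ for some $\varrho>0$ and $x_i\to\infty$. Define $\vep_i$ by $\log x_i=2K_*/\sqrt{\vep_i}$. For large $i$, at $p=p_c+\vep_i$, we have $f\ge f(0)\ge C_0/x_i$. By \eqref{eq:deficit}, on $J$ we may subtract $p_c\varrho\vep_i/(4C_0K_*^2)$ from the right-hand side of \eqref{eq:riccati}. So \eqref{eq:J} holds with $(1-\varrho')\vep_i$ in place of $\vep$, for some $\varrho'\in(0,1)$ not depending on $\xi$. The proof of the upper bound now gives
\[
\liminf_{i\to\infty}\sqrt{\vep_i}\,\log(1/f(0))\ge K_*/\sqrt{1-\varrho'}>K_*,
\]
a contradiction.
\end{proof}

\subsection{Infinite-variance regime}

Here $p_c=0$. Parts (a) and (c) follow from two general bounds.

\begin{Lemma}[Bounds for small $p$]\label{lem:smallp}
Suppose that $p_c=0$.
\begin{itemize}
\item[(i)] If $0<\theta_1\le\theta_2<1$, $\theta_1<\alpha/\mu$ and $\E[X^{1+\theta_2}]<\infty$, then $\zeta(p)\le Cp^{(1+\theta_1)/(1-\theta_1\theta_2)}$.
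\item[(ii)] With $u=f(0)>0$ and $y=p\,\Psi(u,0)$, we have $u\ge C^{-1}p\max\{\Phi(0,y),\,y^{\alpha/\mu}\}$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:order}(a) and (c) subject to Lemma~\ref{lem:smallp}]
Restrict the expectations defining $\Psi$ and $\Phi$ to large values of $M$ and $A$. Together with \eqref{eq:lower}, this gives, for $x\le1$,
\begin{equation}\label{eq:tails}
C\Psi(x,0)\ge\max\{x,\,x^{-1}\prob(M>2/x)\},\qquad C\Phi(0,x)\ge\max\{x,\,x^{-1}\prob(A>1/x)\}.
\end{equation}

For (c), put $\theta_1=\tau-2$ and $\theta_2=\min\{\tau_M-2,1\}$, so that $\theta_1=\min\{\theta_2,\alpha/\mu\}$. Part (i), with slightly smaller exponents, gives $\zeta(p)\le p^{\beta+o(1)}$. Both functions in \eqref{eq:tails} are at least $x^{\theta_2+o(1)}$ as $x\downarrow0$, and $u\le p$. So (ii) gives $u\ge p\,(p\,u^{\theta_2+o(1)})^{\theta_1+o(1)}$. As $\theta_1\theta_2<1$, it follows that $\zeta(p)\ge u\ge p^{\beta+o(1)}$.

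For (a), the case $\E[D^2]<\infty$ is covered by (b), so let $p_c=0$. Suppose that $\E[D^s]<\infty$ for all $s<2$. By \eqref{eq:moments}, $\alpha\ge\mu$, and (i) applies with $\theta_1=\theta_2$ arbitrarily close to $1$. So the transition has infinite order.

Conversely, suppose that $\E[D^s]=\infty$ for some $s<2$. If $\alpha<\mu$, then (ii) and \eqref{eq:tails} give $Cu\ge p(pu)^{\alpha/\mu}$. Hence $C\zeta(p)\ge p^{(\mu+\alpha)/(\mu-\alpha)}$.

Otherwise $\E[X^s]=\infty$. Put $\Lambda(x)=\Phi(0,\Psi(x,0))$. The functions $\Phi(0,\cdot)$, $\Psi(\cdot,0)$ and $\Lambda$ are concave, increasing, and zero at the origin. So (ii) gives
\[
p^2\Lambda(u)/u\le C_1
\]
for a constant $C_1$. By \eqref{eq:tails}, $C\Lambda(x)\ge x^{-1}\prob(X>C/x)$ for small $x$. Fix $s'\in(s,2)$. Since $\E[X^s]=\infty$, there are $x_i\downarrow0$ with $\Lambda(x_i)/x_i\ge x_i^{s'-2}$. Define $p_i$ by $p_i^2=2C_1x_i^{2-s'}$. As $\Lambda(x)/x$ is non-increasing, we must have $u>x_i$ at $p=p_i$. Thus $C\zeta(p_i)\ge p_i^{2/(2-s')}$. In both cases the transition is not of infinite order.
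\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smallp}]
(i) Both $\Phi$ and $\Psi$ are at most $\E[X\min\{1,Xx\}]+\E[X\min\{1,Xy\}]$. Hence
\[
\Psi\le C(x+y)^{\theta_2},\qquad\Phi\le C(x^{\theta_2}+y^{\theta_1}).
\]
Let $N=\sup_t\e^{-\mu t}(f(t)+g(t))\le1$. By \eqref{eq:zeta} and \eqref{eq:lower}, $\zeta(p)\le CN$. Since $\theta_2<1$, the second equation in \eqref{eq:fixed} gives $g(t)\le CpN^{\theta_2}\e^{\mu t}$. By \eqref{eq:ode}, $f(t+s)\le f(t)\e^{\alpha s}\le N\e^{\mu t+\alpha s}$.

Insert both bounds in the first equation of \eqref{eq:fixed}. The integrals converge, because $\theta_2<1$ and $\theta_1\mu<\alpha$. Adding the bound on $g$, we obtain
\[
N\le CpN^{\theta_2}+Cp\,(pN^{\theta_2})^{\theta_1}.
\]
So $N\le Cp^{1/(1-\theta_2)}$ or $N\le Cp^{(1+\theta_1)/(1-\theta_1\theta_2)}$. Since $\theta_1\le\theta_2$, the second exponent is at most the first, which proves (i).

(ii) By \eqref{eq:fixed} and \eqref{eq:f0},
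\[
u\ge p\int_0^\infty\e^{-\alpha t}\,\Phi\big(0,\,y(\e^{\mu t}-1)/\mu\big)\,dt .
\]
For $t\ge1$ the second argument is at least $y$, which gives the first bound. For $t\ge t_0=\mu^{-1}\log(1+\mu/y)$ it is at least $1$. As $y\le\mu$, we have $\e^{-\alpha t_0}\ge(y/(2\mu))^{\alpha/\mu}$, which gives the second bound.
\end{proof}

\section*{Discussion}

\paragraph{Local limit direction}
Theorem~\ref{thm:local} gives no rate of convergence. Condition~\ref{cond} allows the empirical law of the out-degrees to converge arbitrarily slowly, so the rates asked for in \cite{Ray} need further assumptions.

\paragraph{Percolation direction}
For infinite mean, Theorem~\ref{thm:infinite} expresses the size of the giant through $I_n$. We do not claim that $I_n/n$ converges to a constant, and degree counts are known not to concentrate for some infinite-mean laws \cite{MPS}. That theorem excludes model (F), since a vertex may then have more out-edges than there are older vertices. When $\E[D^2]<\infty$ but \eqref{eq:logcond} fails, we show that the constant $K_*$ is no longer sharp, but we do not identify the asymptotics of $\log\zeta$.

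\end{document}
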